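\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\iO}{\int_\Omega}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}

\title{The optimal rate of decay towards equilibrium and sharp entropy estimates for nonlinear reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mass action reaction-diffusion system for $\alpha\,\mathcal U+\beta\,\mathcal V\leftrightarrow\gamma\,\mathcal W$, for all $\alpha,\beta,\gamma\ge1$, all positive diffusion coefficients and all space dimensions.

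Firstly, we show that every renormalised solution of finite entropy converges to equilibrium in $L^1$ at the optimal rate, the spectral gap $\lambda$ of the linearised system. At a fixed fraction of this rate, the estimate is uniform in the masses, the rate constants and the initial data. At the full rate it cannot be uniform.

Secondly, we determine the best constant in the entropy entropy-dissipation inequality, up to factors independent of the masses and the rate constants. It can be smaller than $\lambda$ by an unbounded logarithmic factor, so the uniform decay does not follow from this inequality.
\end{abstract}

\section{Introduction}

This paper asks how fast the solutions of
\begin{equation}\label{sys}
\begin{aligned}
\pa_tu-d_1\Delta u&=-\alpha(\ell u^\alpha v^\beta-kw^\gamma),\\
\pa_tv-d_2\Delta v&=-\beta(\ell u^\alpha v^\beta-kw^\gamma),\\
\pa_tw-d_3\Delta w&=\gamma(\ell u^\alpha v^\beta-kw^\gamma)
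\end{aligned}
\end{equation}
approach equilibrium. Here $\alpha,\beta,\gamma\ge1$ and $\ell,k,d_1,d_2,d_3>0$. The system is posed on a smooth, bounded, connected open set $\Omega\subset\R^N$ with $|\Omega|=1$, with homogeneous Neumann conditions and non-negative initial data. We write $(u_1,u_2,u_3)=(u,v,w)$, $\nu=(\alpha,\beta,-\gamma)$, $d=\min_id_i$ and $\ov f=\iO f\,dx$.

Two masses are conserved, and we take them positive:
\begin{equation}\label{cons}
\gamma\ov u+\alpha\ov w=M_1>0,\qquad \gamma\ov v+\beta\ov w=M_2>0.
\end{equation}
Exactly one triple of positive constants $(m_1,m_2,m_3)$ satisfies \eqref{cons} and $\ell m_1^\alpha m_2^\beta=km_3^\gamma=:r$. This is the equilibrium. We set
\[
m=\max_im_i,\qquad \Gamma=\frac{\max_im_i}{\min_im_i},\qquad
X=\Bigl(\frac u{m_1}\Bigr)^\alpha\Bigl(\frac v{m_2}\Bigr)^\beta,\qquad Y=\Bigl(\frac w{m_3}\Bigr)^\gamma,
\]
so that the reaction rate is $r(X-Y)$. The relative entropy and its dissipation are
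\[
E=\sum_im_i\iO h\Bigl(\frac{u_i}{m_i}\Bigr)dx,\qquad
D=4\sum_id_i\iO|\nabla\sqrt{u_i}|^2dx+r\iO\Psi(X,Y)\,dx,
\]
where $h(x)=x\ln x-x+1$, $\Psi(X,Y)=(X-Y)\ln(X/Y)\in[0,\infty]$ and $\Psi(0,0)=0$.

Let $n\in\R^3$ have entries $n_i=\nu_i/\sqrt{m_i}$, and let $S=|n|^2$. In the variables $y_i=(u_i-m_i)/\sqrt{m_i}$, the linearisation of \eqref{sys} and \eqref{cons} is
\[
\pa_ty+\mathcal Ly=0,\qquad \mathcal L=-\diag(d_i)\Delta+r\,nn^{\top},\qquad \ov y\in\R n .
\]
Let $\mu$ be the first positive Neumann eigenvalue of $-\Delta$. Expansion in Neumann eigenfunctions shows that the lowest eigenvalue of $\mathcal L$ on this subspace, the \emph{spectral gap}, is
\begin{equation}\label{gap}
\lambda=\min\{\lambda_0,\lambda_1\},\qquad \lambda_0=rS,\qquad
\lambda_1=\min\operatorname{spec}\bigl(\mu\diag(d_i)+r\,nn^\top\bigr).
\end{equation}
The last matrix is of size $3\times3$, and $\mu d\le\lambda_1\le\mu\max_id_i$. For the upper bound, test with a vector orthogonal to $n$.

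\medskip
\noindent\textbf{Convention.} The letters $c,C$ denote positive constants depending only on $\Omega$, $\alpha,\beta,\gamma$ and an upper bound for $\max_id_i/d$. They never depend on $M_1,M_2,k,\ell$ or the initial data. In particular $\lambda\le Cd$.

\medskip
Fellner and Laamri \cite[Theorem 1.1]{FL} proved exponential convergence, at some computable rate, for all solutions satisfying i) and ii) below. Our first main result gives the optimal rate for the same solutions.

\begin{The}\label{T1}
Let $(u,v,w)$ be a non-negative solution of \eqref{sys} on $[0,T)$, $T\le\infty$, with $E(0)<\infty$. Assume that
\begin{itemize}
\item[i)] \eqref{cons} holds for a.e.\ $t$;
\item[ii)] $E(t_1)+\int_{t_0}^{t_1}D\,dt\le E(t_0)$ for $t_0=0$ and for a.e.\ $t_0>0$, and for a.e.\ $t_1>t_0$.
\end{itemize}
Then, for a.e.\ $t\in(0,T)$,
\begin{align}
E(t)&\le B^2E(0)\,e^{-2\lambda t},\label{decE}\\
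\sum_i\|u_i(t)-m_i\|_{L^1(\Omega)}&\le B\min\bigl\{m,\sqrt{mE(0)}\bigr\}\,e^{-\lambda t},\label{decL}
\end{align}
with $B=\exp\bigl(C(1+\ln\Gamma)^2\bigr)$. This part uses only i) and ii).

If the solution is renormalised (in particular, if it is weak or classical), then one can take $B=C\,\Gamma^{C}$, and moreover
\begin{equation}\label{unif}
E(t)\le C\,E(0)\,e^{-c\lambda t}.
\end{equation}
\end{The}

\begin{Rem}
Global renormalised solutions exist for all data of finite entropy, and all of them satisfy i) and ii); see Section \ref{S2}. For them the theorem is unconditional.
\end{Rem}

\begin{Rem}
For no choice of the parameters can $\lambda$ be increased in \eqref{decE} or \eqref{decL}. One would like to have the rate of \eqref{decL} together with the uniformity of \eqref{unif}, that is, $B=C$. This is false: a positive power of $\Gamma$ is needed already for $N=\alpha=\beta=\gamma=1$. Both facts are proved in Proposition \ref{sharp}.
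\end{Rem}

The entropy method rests on an inequality $D\ge KE$. Explicit constants $K$ were obtained in \cite{DF} for quadratic reactions, in \cite{FL} for \eqref{sys}, and in \cite{FT1} for one reaction between any number of species. Networks without boundary equilibria are treated in \cite{MHM,Mi,FT2}. These rates are lower bounds which are not shown to be optimal. The spectral gap is used in \cite{CC,Ta} for data close to equilibrium, when $N\le4$ and the order of the reaction is at most $2$ and $1+4/N$ respectively. For equal diffusions, optimal rates in special cases are given in \cite{GZ}. We know of no earlier result for \eqref{sys}, with arbitrary order, diffusion coefficients and data, that gives the rate $\lambda$ or a rate uniformly comparable to it.

Our second main result says how much the inequality $D\ge KE$ can give. Let $K_*$ be its best constant among non-negative triples satisfying \eqref{cons}. For $q\ge1$, define the increasing function
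\[
\sigma(q)=q\quad(N=1),\qquad \sigma(q)=\frac q{1+\ln q}\quad(N=2),\qquad \sigma(q)=q^{2/N}\quad(N\ge3).
\]

\begin{The}\label{T2}
For all $M_1,M_2,k,\ell>0$,
\[
c\min\{\lambda,\Theta\}\le K_*\le C\min\{\lambda,\Theta\},\qquad
\Theta=d\;\frac{\sigma\bigl(1+\max\{m_1,m_2\}/m_3\bigr)}{\ln\bigl(2+m_3/\min\{m_1,m_2\}\bigr)} .
\]
\end{The}

\begin{Rem}
Fix the $d_i$, let $\alpha=\beta=\gamma=k=\ell=1$, and let $M_1=M_2=M\to\infty$. Then $m_3\sim M$, $m_1=m_2\sim\sqrt M$, and $\lambda$ stays of order one. Theorem \ref{T2} shows that $K_*$ is of order $1/\ln M$, whereas the rate in \eqref{unif} does not degenerate.
\end{Rem}

\begin{Rem}
We do not determine the best power of $\Gamma$ in $B$, nor the dependence of $c,C$ on the stoichiometric coefficients and the diffusion ratios. We make no claim about global regularity.
\end{Rem}

The splitting of the entropy and the square root variables in Section \ref{S3} follow \cite{DF,FL}. Combining a global entropy estimate with a spectral gap is a known strategy for the Boltzmann and fast diffusion equations \cite{Mo,BDGV}. Here the linearisation is done inside a functional inequality, so no regularity of the solution is needed. To prove \eqref{unif}, we show that the states with $D\ll\lambda E$ have segregated reactants, and that diffusion destroys the segregation. This step uses logarithmic cut-offs of the kind employed by Fischer \cite{Fi2} for weak-strong uniqueness.

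Section \ref{S2} recalls the notions of solution. Section \ref{S3} contains the functional inequalities and the proof of Theorem \ref{T2}. Section \ref{S4} contains the proof of Theorem \ref{T1} and of its sharpness.

\section{Existence theory}\label{S2}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\nabla u_i=2\sqrt{u_i}\,\nabla\sqrt{u_i}$.

Following \cite{Fi1}, a \emph{renormalised solution} on $[0,T)$ is a non-negative triple with $u_i\in L^\infty_{loc}([0,T);L^1)$ and $\sqrt{u_i}\in L^2_{loc}([0,T);H^1)$ that has the following property. For every smooth $\Phi:[0,\infty)^3\to\R$ with compactly supported derivative and every smooth $\psi(t,x)$, the identity
\begin{multline}\label{ren}
\Bigl[\iO\Phi\psi\Bigr]_{t_0}^{t_1}-\int_{t_0}^{t_1}\!\!\iO\Phi\,\pa_t\psi
=-\int_{t_0}^{t_1}\!\!\iO\sum_id_i\,\pa_i\Phi\,\nabla u_i\cdot\nabla\psi\\
-\int_{t_0}^{t_1}\!\!\iO\psi\Bigl(\sum_{i,j}d_i\,\pa_{ij}\Phi\,\nabla u_i\cdot\nabla u_j+r(X-Y)\sum_i\nu_i\pa_i\Phi\Bigr)
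\end{multline}
holds for $t_0=0$ and a.e.\ $t_1$. Here $\Phi$ and its derivatives are evaluated at $(u,v,w)$. By subtraction and a countable dense family of pairs $(\Phi,\psi)$, \eqref{ren} holds for all $t_0<t_1$ outside one null set, which is independent of $\Phi$ and $\psi$.

We use the following known results.
\begin{enumerate}
\item For non-negative data of finite entropy, a global renormalised solution exists \cite[Theorem 1]{Fi1}.
\item Every such solution satisfies i) and ii); see \cite{Fi2} and \cite[Section 1 and Proposition 2.1]{FT1}.
\item Every weak solution with integrable reaction rate and $\sqrt{u_i}\in L^2_{loc}H^1$ is renormalised \cite{Fi2}.
\item For $\alpha=\beta=\gamma=1$, $N\le5$ and bounded data, there is a global classical solution \cite{Ro}. Other cases with classical solutions are listed in \cite[Section 2]{FL}.
\end{enumerate}

Under ii), we modify $E(t)$ on a null set of positive times so that $E(t)+\int_0^tD$ is non-increasing. Then $E$ is non-increasing and $E'\le-D$ a.e. Differential inequalities for $E$ can be integrated, because $f(t_1)-f(t_0)\le\int_{t_0}^{t_1}f'$ for every non-increasing $f$.

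We also need two standard bounds for the Neumann heat semigroup:
\begin{equation}\label{heat}
\|\nabla e^{t\Delta}f\|_\infty\le C(1+t^{-1/2})\|f\|_\infty,\qquad
e^{t\Delta}f\ge c\,\ov f\quad\text{for } f\ge0,\ t\ge1 .
\end{equation}

\section{Entropy entropy-dissipation estimates}\label{S3}

In this section $(u,v,w)$ is any \emph{admissible} triple, meaning non-negative functions on $\Omega$ that satisfy \eqref{cons}. Lemma \ref{L1} treats averages at a bounded relative distance from equilibrium. Lemma \ref{L2} shows that the remaining states of small dissipation are segregated, and Lemma \ref{L3} bounds the cost of segregation. Together they give Theorem \ref{T2}. Proposition \ref{local} then gives the exact constant for small entropy.

\medskip
\noindent\textbf{Notations and elementary facts.} By symmetry we assume from now on that $m_1\le m_2$. We have
\begin{equation}\label{elem}
\begin{gathered}
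(\sqrt x-1)^2\le h(x)\le\min\bigl\{(x-1)^2,\ 2|x-1|\ln(1+|x-1|)\bigr\},\\
h(x)\ge\tfrac12x\ln x\quad(x\ge e^2),\qquad \Psi(X,Y)\ge4(\sqrt X-\sqrt Y)^2 .
\end{gathered}
\end{equation}
For $f\ge0$ put $\Ent(f)=\iO f\ln(f/\ov f)$ and $I(f)=\|\nabla\sqrt f\|_2^2$. By \eqref{elem} and the logarithmic Sobolev inequality (see \cite[Lemma 3.3]{FL}),
\begin{equation}\label{lsi}
\bigl\|\sqrt f-(\ov f)^{1/2}\bigr\|_2^2\le\Ent(f)\le C\,I(f).
\end{equation}
The entropy inequality $\iO f\phi\le\Ent(f)+\ov f\ln\iO e^\phi$, with $\phi=\ln(1+1/|H|)\mathbf 1_H$, gives
\begin{equation}\label{small}
\int_Hf\le\frac{\Ent(f)+\ov f}{\ln(1+1/|H|)}\qquad\text{for measurable } H\subset\Omega .
\end{equation}

By \eqref{cons}, there is a number $\xi\in[-m_1,m_3]$ with $\ov{u_i}=m_i+\nu_i\xi$ for all $i$. We set
\[
\eta=S|\xi|=\sum_i|\nu_i|\,\Bigl|\frac{\ov{u_i}}{m_i}-1\Bigr| .
\]
The entropy splits as $E=E_s+E_a$, where $E_s=\sum_i\Ent(u_i)$ and $E_a=\sum_im_ih(\ov{u_i}/m_i)$. By \eqref{lsi} and \eqref{elem},
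\begin{equation}\label{split}
E_s\le\frac{CD}d\le\frac{CD}\lambda,\qquad E_a\le\frac{\eta^2}S,\qquad E_a\le C|\xi|\ln(1+\eta).
\end{equation}
Note also that $1\le S\min_im_i\le C$.

\begin{Lem}\label{L1}
For every $A\ge1$ there is $C_A$, depending only on $A$ and on the quantities in the Convention, such that $\lambda E\le C_AD$ whenever $\eta\le A$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{L1}]
Let $F_i=\sqrt{u_i/m_i}$ and $a_i=\sqrt{\ov{u_i}/m_i}\le\sqrt{1+A}$. Put $P(F)=F_1^\alpha F_2^\beta-F_3^\gamma=\sqrt X-\sqrt Y$.

If $\xi\ge0$, then $a_1,a_2\ge1\ge a_3$ and $P(a)\ge\max\{a_1,a_2\}-a_3$. If $\xi\le0$, then $a_1,a_2\le1\le a_3$ and $-P(a)\ge a_3-\min\{a_1,a_2\}$. In both cases $|P(a)|\ge\max_i|a_i-1|$, so $\eta\le C_A|P(a)|$.

At every point of $\Omega$,
\[
|P(a)|\le|P(F)|+C_A|F-a| .
\]
This holds where $|F-a|\le1$ because $P$ is locally Lipschitz, and elsewhere because $|P(a)|\le C_A$. We square and integrate, using \eqref{elem}, \eqref{lsi} and $1/m_i\le S$. This gives $\eta^2\le C_A(D/r+SE_s)$. Hence $E_a\le C_A(D/\lambda_0+E_s)$, and \eqref{split} concludes the proof.
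\end{proof}

\begin{Lem}\label{L2}
For every $A\ge2$ there is $\eps_A>0$, with the same dependence as $C_A$, such that the following holds. If $D<\eps\lambda E$ with $\eps\le\eps_A$, then $\xi>0$, $\eta\ge A$ and $m_1=\min_im_i$. Moreover, with $L=\ln\eta$,
\begin{equation}\label{bad}
\xi\ge c\,\eta\,m_1,\qquad \xi\le\ov u\le C\xi,\qquad E\le C\xi L,\qquad \int_{\{v<\ov v/4\}}u\ge\frac{\ov u}2 .
\end{equation}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{L2}]
By Lemma \ref{L1}, $\eta$ is as large as we wish when $\eps$ is small. By \eqref{split}, $E$ is finite and $E_s\le C\eps E$. Thus
\[
E\le2E_a\le C|\xi|L,\qquad E_s\le C\eps|\xi|L,\qquad D\le C\eps\lambda|\xi|L .
\]
Choose $j\in\{1,3\}$ with $m_j=\min_im_i$. Then $|\xi|=\eta/S\ge c\eta m_j$. Since $\ov{u_j}\ge0$ and $\eta$ is large, $\nu_j\xi>0$. Hence $|\xi|\le\ov{u_j}\le C|\xi|$. There are two cases, in which we define
\[
\begin{array}{lll}
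\xi>0,\ j=1:&(Z_+,Z_-)=(X,Y),&H=\{v<\ov v/4\},\\[2pt]
\xi<0,\ j=3:&(Z_+,Z_-)=(Y,X),&H=\emptyset .
\end{array}
\]
We estimate the mass of $u_j$ outside $H$ in three parts.

First let $H_1=\{Z_->\sqrt\eta\}$. The species appearing in $Z_-$ satisfy $\ov{u_i}\le m_i$. Markov's inequality therefore gives $|H_1|\le2\eta^{-1/(2\alpha+2\beta+2\gamma)}$. By \eqref{small}, $\int_{H_1}u_j\le C(\eps+1/L)|\xi|$.

Next, the set $H_2=\{u_j<\ov{u_j}/4\}$ carries mass at most $\ov{u_j}/4$.

Finally, outside $H\cup H_1\cup H_2$ we have $u_j/m_j\ge c\eta\ge1$, hence $Z_+\ge4^{-\beta}u_j/m_j\ge c\eta$, while $Z_-\le\sqrt\eta$. There
\[
r\Psi(X,Y)\ge c\,rLZ_+\ge c\lambda_0L\,u_j .
\]
This region therefore carries mass at most $CD/(\lambda_0L)\le C\eps|\xi|$.

For small $\eps$ it follows that $\int_Hu_j\ge\ov{u_j}/2$. This excludes the second case and proves \eqref{bad}.
\end{proof}

\begin{Lem}\label{L3}
Let $q\ge1$. If $f,g\ge0$, $\ov f=\ov g=1$ and $\int_{\{g<1/4\}}f\ge1/2$, then
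\[
I(f)+qI(g)\ge c\,\sigma(q).
\]
Conversely, there are $f,g\ge0$ with $\ov f=\ov g=1$, $fg=0$ and $I(f)+qI(g)\le C\sigma(q)$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{L3}]
Let $H=\{g<1/4\}$, so $|H|>0$. By \eqref{lsi}, $\|\sqrt g-1\|_{H^1}^2\le CI(g)$, and likewise for $f$. Since $|\sqrt g-1|\ge1/2$ on $H$, Sobolev's inequality gives
\[
I(g)\ge c\quad(N=1),\qquad I(g)\ge\frac c{\ln(e/|H|)}\quad(N=2),\qquad I(g)\ge c|H|^{1-2/N}\quad(N\ge3).
\]
For $N=2$ we used $\|\phi\|_p\le C\sqrt p\,\|\phi\|_{H^1}$ with $p=2\ln(e/|H|)$. The lower bound follows if $N=1$, if $N=2$ and $|H|\ge1/(8q^2)$, and if $N\ge3$ and $|H|\ge1/(8q)$.

In the remaining cases $|H|\le1/8$, so
\[
2^{-1/2}-8^{-1/2}\le\|\sqrt f-1\|_{L^2(H)}\le C|H|^{1/2-1/p}I(f)^{1/2},
\]
with $p=4$ for $N=2$ and $p=2N/(N-2)$ for $N\ge3$. This gives $I(f)\ge cq$ and $I(f)\ge cq^{2/N}$ respectively, as required.

For the converse, fix a closed ball of radius $2\rho_0$ in $\Omega$ and let $\rho\le\rho_0$. Let $\sqrt f$ be a rescaled bump function supported in the concentric ball of radius $\rho$, so that $I(f)\le C\rho^{-2}$. Let $\sqrt g$ be continuous, zero on the small ball, constant outside the large ball and harmonic in between. Then $I(g)$ is at most $C$, $C/\ln(2\rho_0/\rho)$ or $C\rho^{N-2}$, for $N=1$, $N=2$ or $N\ge3$. Take $\rho=\rho_0q^{-1/4}$ if $N\le2$, and $\rho=\rho_0q^{-1/N}$ if $N\ge3$.
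\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1: lower bound.} Fix $\eps$ as in Lemma \ref{L2}. It suffices to consider triples with $D<\eps\lambda E$. For these, $\ov u\ge\xi$ and $\ov v\ge m_2+\xi$. Lemma \ref{L3}, applied to $f=u/\ov u$ and $g=v/\ov v$, gives
\begin{equation}\label{seg}
D\ge c\,d\,\xi\,\sigma(1+m_2/\xi).
\end{equation}
Now $\xi\le m_3$, $E\le C\xi L$ and $L=\ln(S\xi)\le C\ln(2+m_3/m_1)$. Hence $D\ge c\,\Theta E$.

\medskip
\noindent\textbf{Step 2: upper bound.} Let $\varphi$ be an eigenfunction of $\mathcal L$ for $\lambda$, with $\ov\varphi\in\R n$ and $\|\varphi\|_2=1$. For small $\delta$, the triple $u_i=m_i+\delta\sqrt{m_i}\,\varphi_i$ is admissible. As $\delta\to0$, it satisfies $E\sim\delta^2/2$ and $D\sim\lambda\delta^2$. Thus $K_*\le2\lambda$. If $m_1>m_3$, then $\Theta\ge d/\ln3\ge c\lambda$ and we are done.

Let $m_1\le m_3$. Take $f,g$ from the second part of Lemma \ref{L3}, with $q=1+m_2/m_3$, and put
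\[
u=(m_1+\alpha m_3/\gamma)f,\qquad v=(m_2+\beta m_3/\gamma)g,\qquad w=0 .
\]
This triple is admissible and has $X=Y=0$, so $D\le Cd\,m_3\,\sigma(q)$. On the other hand, by \eqref{elem},
\[
E\ge m_3+m_1h\Bigl(1+\frac{\alpha m_3}{\gamma m_1}\Bigr)\ge c\,m_3\ln(2+m_3/m_1).
\]
Hence $K_*\le C\Theta$.
\end{proof}

\begin{Pro}\label{local}
Let $\kappa=1/(2N+2)$. There is a constant $C_0\ge1$, as in the Convention, such that every admissible triple of finite entropy satisfies
\[
D\ge2\lambda E\,\bigl(1-C_0(SE)^\kappa\bigr).
\]
\end{Pro}

\begin{proof}[Proof of Proposition \ref{local}]
Put $\delta=(SE)^\kappa$. We may assume $\delta\le1$ and $D\le2\lambda E$. Let $p=2+4\kappa$, so that $2<p\le3$ and $H^1(\Omega)\subset L^p(\Omega)$. In this proof we set
\[
y_i=\sqrt{u_i}-\sqrt{m_i},\qquad \phi_i=y_i/\sqrt{m_i},\qquad\text{so that}\quad |\phi|\le\sqrt S\,|y| .
\]
We have $\|y\|_2^2\le E$ and $\|\nabla y\|_2^2\le D/(4d)\le CE$. Hence $\|y\|_p^2\le CE$.

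\medskip
\noindent\textbf{Step 1: the entropy.} For $s\ge-1$ we have $h((1+s)^2)\le2s^2+C|s|^p$. Therefore
\begin{equation}\label{Ey}
E\le2\|y\|_2^2+CS^{2\kappa}\|y\|_p^p\le2\|y\|_2^2+C\delta^2E .
\end{equation}

\noindent\textbf{Step 2: the reaction.} At every point,
\[
|n\cdot y|=|\nu\cdot\phi|\le|\sqrt X-\sqrt Y|+C|\phi|^{p/2}.
\]
This follows from Taylor's formula where $|\phi|\le1/2$, and from $p\ge2$ elsewhere. Let $a$ be the truncation of $n\cdot y$ at the levels $\pm|\sqrt X-\sqrt Y|$. Then
\[
4r\|a\|_2^2\le r\iO\Psi(X,Y),\qquad \|n\cdot y-a\|_2^2\le C\|\phi\|_p^p\le C\delta^2SE .
\]
Since $r$ may be arbitrarily large, this error must not be multiplied by $r$. We move it into $y$ by setting $z=y-(n\cdot y-a)\,n/S$. Then
\[
n\cdot z=a,\qquad \|z-y\|_2\le C\delta\sqrt E .
\]

\noindent\textbf{Step 3: the spectral gap.} From $\nu_i\xi=2\sqrt{m_i}\,\ov{y_i}+\|y_i\|_2^2$ we get $|\ov y-\xi n/2|\le\sqrt S\,E\le\delta\sqrt E$. Thus $\ov z$ lies within $C\delta\sqrt E$ of the line $\R n$, and
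\[
|\ov z|^2\le\frac r{\lambda_0}\,\ov a^{\,2}+C\delta^2E .
\]
By the definition of $\lambda_1$ and Poincar\'e's inequality,
\begin{align*}
\lambda_1\|z-\ov z\|_2^2&\le\mu\sum_id_i\|z_i-\ov{z_i}\|_2^2+r\|a-\ov a\|_2^2\\
&\le\sum_id_i\|\nabla y_i\|_2^2+r\|a-\ov a\|_2^2+Cd\,\delta E .
\end{align*}
We divide by $\lambda_1\ge\mu d$ and add the two estimates. This gives $\|z\|_2^2\le D/(4\lambda)+C\delta E$. The same bound then holds for $\|y\|_2^2$. With \eqref{Ey} we obtain $E\le D/(2\lambda)+C\delta E$.
\end{proof}

\section{Estimates of convergence towards equilibrium}\label{S4}

By \eqref{elem} and the Cauchy--Schwarz inequality, and since $\ov{u_i}\le Cm$, every admissible triple satisfies the Csisz\'ar--Kullback type inequality
\begin{equation}\label{ck}
\sum_i\|u_i-m_i\|_1\le C\min\bigl\{m,\sqrt{mE}\bigr\}.
\end{equation}

The next proposition shows that, along solutions, the logarithmic loss of Theorem \ref{T2} disappears after integration in time.

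\begin{Pro}\label{integ}
Every renormalised solution satisfying i) and ii) obeys
\[
\int_{t_0}^{t_0+3/d}D\,dt\ge c\,\frac\lambda d\,E(t_0+3/d)\qquad\text{for } 0\le t_0<T-3/d .
\]
\end{Pro}

\begin{proof}[Proof of Proposition \ref{integ}]
After rescaling and shifting time, we may assume $d=1$ and $t_0=0$. Then $\lambda\le C$. Suppose that
\[
\int_0^3D\,dt<\eps\lambda E(3).
\]
We derive a contradiction when $\eps$ is below a constant as in the Convention.

\medskip
\noindent\textbf{Step 1: a segregated state.} Choose $\tau\in(0,1)$, outside the exceptional null sets, with $D(\tau)<\eps\lambda E(3)\le\eps\lambda E(\tau)$. Lemma \ref{L2} applies at time $\tau$. Below, $\xi,\eta,L$ are the values at that time, and $L$ is as large as we wish. By \eqref{bad} and \eqref{split},
\begin{equation}\label{Dsmall}
D(\tau)+\int_0^3D\,dt\le C\eps\lambda\,\xi L\le C\eps\,\xi L,\qquad E_s(\tau)\le C\eps\,\xi L .
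\end{equation}
Since $\sigma(q)\ge cq^{1/N}$, inequality \eqref{seg} gives
\begin{equation}\label{m2}
m_2\le CL^N\xi\le CL^Nm_3 .
\end{equation}
Let $t>\tau$. If $\ov u(t)\ge\ov u(\tau)$, then \eqref{elem} gives $c\,\ov u(t)L\le E(t)\le C\xi L$. So $\ov u(t)\le C\xi$ in any case. By \eqref{cons}, for a.e.\ $t>\tau$,
\begin{equation}\label{avg}
\ov u(t)\le C\ov u(\tau),\qquad \ov v(t)\le C\ov v(\tau),\qquad \ov w(t)\le Cm_3 .
\end{equation}

\noindent\textbf{Step 2: a renormalisation on which the reaction acts weakly.} Put
\[
a=\frac u\alpha,\qquad b=\frac v\beta,\qquad \omega=a+b+\frac{2w}\gamma,\qquad \varrho=\eta^{1/(10(\alpha+\beta+\gamma))}.
\]
Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $\theta>0$ let $\chi_\theta(s)=\chi(\ln(s/\theta)/\ln\varrho)$, extended by zero to $s\le0$. This function rises from $0$ to $1$ on $[\theta,\theta\varrho]$, and
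\[
|s\chi_\theta'(s)|+|s^2\chi_\theta''(s)|\le C/L .
\]
Define
\[
g(s)=\int_0^s(1-\chi_{\xi/\varrho^3}),\qquad G(s)=\int_0^s\chi_{\xi/\varrho^2},\qquad \zeta=1-\chi_{m_3\varrho},
\]
and
\[
\Phi=G(z)\,\zeta(\omega),\qquad z=a-g(b).
\]
The function $\Phi$ is smooth with compact support in $[0,\infty)^3$. Since $0\le g\le\xi/\varrho^2$ and $s-\xi/\varrho\le G(s)\le s^+$,
\begin{equation}\label{P0}
0\le\Phi\le a,\qquad \Phi\ge a-2\xi/\varrho\quad\text{where }\omega\le m_3\varrho .
\end{equation}

On the support of $\Phi$ we have $z\ge\xi/\varrho^2$. Hence $z\le a\le2z$ and $b\,g'(b)^2\le\xi/\varrho^2\le z$ there. In particular $u_i(\pa_iz)^2\le Cz$. Moreover $u_i\le C\omega$, $G(z)\le a\le\omega$, $0\le G'\le1$, and
\[
z|G''(z)|+b|g''(b)|+\omega|\zeta'(\omega)|+\omega^2|\zeta''(\omega)|\le C/L .
\]
The product rule and $\varrho\ge L$ now give
\begin{equation}\label{P2}
\sqrt{u_iu_j}\,|\pa_{ij}\Phi|\le\frac CL\quad(\text{all } i,j),\qquad
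\sqrt{u_i}\,|\pa_i\Phi|\le\frac CL\bigl(\sqrt\xi+\sqrt a\bigr)\quad(i=2,3).
\end{equation}

The reaction leaves $\omega$ unchanged, so
\[
\sum_i\nu_i\pa_i\Phi=G'(z)\,(1-g'(b))\,\zeta(\omega)\in[0,1].
\]
This vanishes unless $a,b\ge\xi\varrho^{-3}$ and $\omega\le m_3\varrho^2$. In that region, \eqref{bad} and \eqref{m2} give
\[
u/m_1\ge c\eta\varrho^{-3}\ge1,\qquad v/m_2\ge\varrho^{-4},\qquad Y\le C\varrho^{2\gamma}.
\]
Thus $X\ge c\eta\varrho^{-3-4\beta-2\gamma}Y\ge\sqrt\eta\,Y$ there. Consequently, everywhere,
\begin{equation}\label{P3}
\Bigl|(X-Y)\sum_i\nu_i\pa_i\Phi\Bigr|\le\frac2L\,\Psi(X,Y).
\end{equation}

\noindent\textbf{Step 3: $\Phi$ almost solves the heat equation.} Let $a_0=\ov a(\tau)\ge\xi$, $Q=(\tau,3)\times\Omega$ and $Q'=(2,3)\times\Omega$. Identity \eqref{ren} is the weak no-flux form of
\[
\pa_t\Phi-d_1\Delta\Phi=F+\operatorname{div}J,\qquad J=\sum_{i=2,3}(d_i-d_1)\,\pa_i\Phi\,\nabla u_i ,
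\]
where $-F$ is the bracket multiplying $\psi$ in \eqref{ren}. By \eqref{P2}, \eqref{P3}, \eqref{avg} and \eqref{Dsmall},
\[
\|F\|_{L^1(Q)}\le\frac CL\int_0^3D\le C\eps a_0,\qquad
\|J\|_{L^1(Q)}\le\frac CL\Bigl(a_0\int_0^3D\Bigr)^{1/2}\le C\sqrt\eps\,a_0 .
\]
Given $\vartheta\in C_c^\infty(Q')$ with $|\vartheta|\le1$, let $\psi$ solve the Neumann problem $-\pa_t\psi-d_1\Delta\psi=\vartheta$, $\psi(3)=0$. By the maximum principle and \eqref{heat}, $|\psi|+|\nabla\psi|\le C$ on $Q$. Testing with $\psi$ gives
\[
\int_{Q'}\vartheta\,\bigl(\Phi-e^{d_1(t-\tau)\Delta}\Phi(\tau)\bigr)=\int_Q(F\psi-J\cdot\nabla\psi).
\]
Taking the supremum over $\vartheta$, we obtain
\begin{equation}\label{close}
\bigl\|\Phi-e^{d_1(t-\tau)\Delta}\Phi(\tau)\bigr\|_{L^1(Q')}\le C\sqrt\eps\,a_0 .
\end{equation}

By \eqref{m2}, $\ov\omega\le CL^Nm_3$. So the set $\{\omega(\tau)>m_3\varrho\}$ has measure at most $\varrho^{-1/2}$. By \eqref{small} and \eqref{Dsmall}, the integral of $a(\tau)$ over this set is at most $C(\eps+1/L)a_0$. Hence \eqref{P0} gives $\iO\Phi(\tau)\ge a_0/2$, and \eqref{heat} gives $e^{d_1(t-\tau)\Delta}\Phi(\tau)\ge ca_0$ on $Q'$. Since $a\ge\Phi$, we conclude from \eqref{close} that
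\[
u\ge c\,\ov u(\tau)\quad\text{on $Q'$, outside a set of measure at most } C\sqrt\eps .
\]

\noindent\textbf{Step 4: conclusion.} Steps 2 and 3 can be repeated with $G(b-g(a))\zeta(\omega)$ in place of $\Phi$ and $d_2$ in place of $d_1$. Indeed $\ov b(\tau)\ge\xi$, and the region used to prove \eqref{P3} is symmetric in $a$ and $b$. Thus $v\ge c\,\ov v(\tau)\ge cm_2$ on $Q'$, outside a set of measure at most $C\sqrt\eps$. By \eqref{avg} and Markov's inequality, $w\le Cm_3$ on $Q'$, outside a set of measure at most $1/4$.

So $X\ge c\eta$ and $Y\le C$ on a subset of $Q'$ of measure at least $1/2$. Therefore
\[
\int_0^3D\,dt\ge c\,r\eta L=c\,\lambda_0\,\xi L\ge c\,\lambda\,\xi L .
\]
For small $\eps$ this contradicts \eqref{Dsmall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1: a global rate.} We have
\begin{equation}\label{glob}
E(t)\le Ce^{-K(t-s)}E(s)\qquad(0\le s\le t<T)
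\end{equation}
with $K=c\lambda/(1+\ln\Gamma)$. This follows from $E'\le-K_*E$ and Theorem \ref{T2}, since $\sigma\ge1$.

For renormalised solutions, Proposition \ref{integ} gives $(1+c\lambda/d)E(s+3/d)\le E(s)$. We iterate this and use $\lambda/d\le C$. The result is \eqref{glob} with $K=c\lambda$, which proves \eqref{unif}.

\medskip
\noindent\textbf{Step 2: large entropy.} Let $p$ be as in the proof of Proposition \ref{local}. If $\ov f=1$, then Jensen's inequality and \eqref{lsi} give
\[
\Ent(f)\le\frac{2p}{p-2}\ln\|\sqrt f\|_p\le C\|\sqrt f-1\|_p\le C\sqrt{I(f)} .
\]
By homogeneity, $E_s\le C\sqrt{mD/d}$. Since $|\xi|\le m$ and $\eta\le C\Gamma$, \eqref{split} gives $E_a\le E_1:=Cm(1+\ln\Gamma)$, where we take $C\ge1$.

As long as $E\ge2E_1$, we therefore have $E\le2E_s$ and $E'\le-c\,dE^2/m$. It follows that $E(t)\le2E_1$ for $t\ge C/d$, whatever the value of $E(0)$. Now $SE_1\le C\Gamma(1+\ln\Gamma)$. By \eqref{glob},
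\[
C_0(SE(t))^\kappa\le\tfrac12\qquad\text{for } t\ge t_*:=C(1+\ln\Gamma)/K .
\]

\noindent\textbf{Step 3: small entropy.} Suppose $t_*<T$, and write $x=C_0(SE)^\kappa$. For $t\ge t_*$, while $E>0$, the function $\ln E+2x/\kappa$ is non-increasing. By Proposition \ref{local}, its derivative is a.e.\ at most
\[
-2\lambda(1+2x)(1-x)\le-2\lambda .
\]
Since $E(t_*)\le1/S\le m$, we obtain
\[
E(t)\le e^{1/\kappa}\min\{m,E(0)\}\,e^{-2\lambda(t-t_*)}\qquad(t\ge t_*).
\]
For $t\le t_*$ we use $E(t)\le E(0)$. Together with \eqref{ck}, this proves \eqref{decE} and \eqref{decL} with $B=Ce^{\lambda t_*}$. The two values of $K$ in Step 1 give the two stated values of $B$.
\end{proof}

It remains to show that the rate is optimal and that a power of $\Gamma$ is needed.

\begin{Pro}\label{sharp}
\begin{itemize}
\item[a)] For every choice of the parameters, there is a global classical solution with
\[
\liminf_{t\to\infty}e^{\lambda t}\sum_i\|u_i(t)-m_i\|_1>0 .
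\]
\item[b)] Let $\Omega=(0,1)$, $\alpha=\beta=\gamma=1$, $(d_1,d_2,d_3)=(1,9,5)$, $k=1$, $\ell=\eps^{-2}$ and $M_1=M_2=1+\eps$. Then $\Gamma=1/\eps$ for $\eps<1$. For small $\eps$, any $B$ for which \eqref{decL} holds for all classical solutions satisfies $B\ge c\,\Gamma^{1/16}$.
\end{itemize}
\end{Pro}

\begin{proof}[Proof of Proposition \ref{sharp}]
a) In this part, implied constants may depend on all parameters. Near equilibrium, the variables $y_i=(u_i-m_i)/\sqrt{m_i}$ satisfy $\pa_ty+\mathcal Ly=O(|y|^2)\,n$, with a smooth right-hand side. Take $y(0)=\delta\varphi$, with $\varphi$ as in the proof of Theorem \ref{T2}.

We apply the principle of linearised stability \cite[Theorem 5.1.1]{He} in the invariant subspace $\{\ov y\in\R n\}$ of $L^p(\Omega)^3$, $p>N$. It states that small data give global solutions which decay at any prescribed rate below $\lambda$. So, for small $\delta$, $\|y(t)\|_\infty=O(\delta e^{-3\lambda t/4})$. Then
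\[
\frac d{dt}\Bigl(e^{\lambda t}\iO y\cdot\varphi\Bigr)=O(\delta^2e^{-\lambda t/2}).
\]
Hence $e^{\lambda t}\iO y\cdot\varphi\ge\delta/2$ for all $t$, if $\delta$ is small. Since $\varphi$ is bounded, a) follows.

\medskip
b) The equilibrium is $(\eps,\eps,1)$. Thus $r=m=1$, $n=(\eps^{-1/2},\eps^{-1/2},-1)$ and $\lambda_0\ge2/\eps$. A unit eigenvector $e$ for $\lambda_1\le9\pi^2$ has $|n\cdot e|\le3\pi$, so $|e_1+e_2|\le C\sqrt\eps$. Therefore
\[
\lambda_1\ge\pi^2\bigl(5+4(e_2^2-e_1^2)\bigr)\ge5\pi^2-C\sqrt\eps ,
\]
and $\lambda\ge9\pi^2/2$ for small $\eps$.

We compare $u-v$ with a solution of the equation that arises in the limit of a fast irreversible reaction (cf.\ \cite{Ev}). Let $\phi(s)=s^+-9s^-$ and
\[
Z_0(x)=\begin{cases}2\pi\cos(2\pi x),&0\le x\le1/4,\\[2pt]
-\frac{2\pi}3\cos\bigl(\frac{2\pi}3(1-x)\bigr),&1/4\le x\le1 .\end{cases}
\]
Then $\iO Z_0^+=\iO Z_0^-=1$. The function $\phi(Z_0)$ is $C^1$, satisfies the Neumann conditions, and obeys $\phi(Z_0)''=-4\pi^2Z_0$. So $Z=e^{-4\pi^2t}Z_0$ solves $\pa_tZ=\pa_x^2\phi(Z)$.

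Take the classical solution with data $(\eps+Z_0^+,\eps+Z_0^-,0)$. Its initial entropy is at most $C\ln(1/\eps)$. The difference $z=u-v$ solves
\[
\pa_tz=\pa_x^2\bigl(\phi(z)-8\min\{u,v\}\bigr),\qquad z(0)=Z_0 .
\]
The primitive $W=\int_0^x(z-Z)$ vanishes at $x=0$, at $x=1$ and at $t=0$. Since $\phi'\ge1$,
\[
\frac12\frac d{dt}\|W\|_2^2+\|z-Z\|_2^2\le8\iO(z-Z)\min\{u,v\}.
\]
By \eqref{elem}, $\min\{u,v\}^2\le uv=\eps^2X\le\eps^2(2w+\Psi(X,Y))$. With $t_\eps=\ln(1/\eps)/(8\pi^2)$, it follows that
\[
\int_0^{t_\eps}\|z-Z\|_2^2\,dt\le64\,\eps^2\bigl(4t_\eps+E(0)\bigr)\le C\eps^2\ln(1/\eps).
\]
For $t\le t_\eps$ we have $\|Z(t)\|_1\ge2\sqrt\eps$. So, for small $\eps$ and for $t$ in a subset of $(t_\eps-1,t_\eps)$ of positive measure,
\[
\|u(t)-\eps\|_1+\|v(t)-\eps\|_1\ge\|z(t)\|_1\ge\sqrt\eps .
\]
At these times $e^{-\lambda t}\le C\eps^{9/16}$. Thus \eqref{decL} forces $B\ge c\,\eps^{-1/16}$.
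\end{proof}

\end{document}
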